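\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\Arr}{\operatorname{Arr}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

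\begin{document}

\title[Root polytopes by rounding]{Root polytopes by rounding, with applications
to flow polytopes, order polytopes and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof that the root polytope $\Root(Q)$ of a
strongly-connected quiver $Q$ is \emph{reflexive} and \emph{terminal}. It is
reflexive because rounding down the coefficients in the equation of a facet gives
an equation of the same facet. It is terminal because it lies in a ball whose
interior contains no lattice point other than the origin. The proof uses no
determinants, no total unimodularity, and no analysis of the subquiver belonging
to a facet. We go on to deduce the results of Rietsch and Williams on the facets
of $\Root(Q)$, on its relation to flow and order polytopes, and on the toric
variety of its face fan. We also correct their formula for the Picard rank of the
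small resolution of this variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{root polytope} is a polytope in $\R^n$ each of whose vertices has the form
$e_i-e_j$ (with $i\neq j$) or $\pm e_i$. Such polytopes are a rich source of toric
Fano varieties. Hibi and Higashitani \cite{HH} showed that the root polytopes
coming from finite posets are reflexive and terminal, and Matsui, Higashitani,
Nagazawa, Ohsugi and Hibi \cite{MHNOH} treated those coming from undirected
graphs. Higashitani \cite{Hig} stated the result for all strongly-connected
directed graphs. In 2024, Rietsch and Williams \cite{RW} gave a full proof together
with a description of the facets, and built on it a study of flow polytopes, order
polytopes and toric varieties. Our aim is to give a simpler proof of this theorem.
We keep the terminology of \cite{RW} and the lettering of its theorems; all our
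references are to its arXiv version.

\begin{definition}\label{def:root}
Let $Q$ be a finite quiver with \emph{normal vertices} $v_1,\dots,v_n$ and
possibly some further \emph{starred vertices}; if there are any, $Q$ is a
\emph{starred quiver}. We assume that the set $\Arr(Q)$ of arrows is nonempty, and
that no arrow is a loop or joins two starred vertices. Put $e_{v_i}=e_i\in\R^n$,
and put $e_v=0$ if $v$ is starred. For an arrow $a$ with tail $t(a)$ and head
$h(a)$, let $u_a=e_{h(a)}-e_{t(a)}$. The \emph{root polytope} of $Q$ is
\[
\Root(Q)=\conv\{u_a \mid a\in\Arr(Q)\}\subset\R^n .
\]
The quiver is \emph{strongly-connected} if, once the starred vertices are merged
into one, every vertex can be reached from every other along an oriented path.
\end{definition}

A lattice polytope $\mathbf P\subset\R^n$ with the origin in its interior is
\emph{reflexive} if its \emph{polar dual}
\[
\mathbf P^*=\{L\in\R^n\mid L\cdot x\geq -1\text{ for all }x\in\mathbf P\}
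\]
has integral vertices, and it is \emph{terminal} if each of its nonzero lattice
points is a vertex. For a polytope of lower dimension, both notions are understood
inside its linear span.

\begin{mainthm}[\cite{Hig,RW}]\label{thm:A}
The root polytope of any strongly-connected quiver or starred quiver is reflexive
and terminal.
\end{mainthm}

We prove Theorem~\ref{thm:A} as Theorem~\ref{thm:main}, and we obtain the
accompanying description of the facets as Corollary~\ref{cor:facets}.

The earlier proofs of reflexivity that we know take one of two routes. The first
shows that the arrows lying on a facet connect all the vertices of the quiver, and
then propagates integrality along paths of such arrows. This is the route of
\cite[Section~2]{RW}, where connectivity comes from a perturbation argument.
Related facet descriptions appear in \cite{HJM,NTT,KT}. The second route shows that
the matrix of the vectors $u_a$ is totally unimodular, and then applies the
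Hoffman--Kruskal theorem or Cramer's rule. It is pointed out in a remark in
\cite[Section~2]{RW}; see also \cite[Theorem~4.3]{DJK} and
\cite[Chapter~19]{Sch}.

Our proof needs neither intermediate result. If $L\cdot x=-1$ is the equation of a
facet, then the vertices of that facet also satisfy $\floor{L}\cdot x=-1$, and so
$L=\floor{L}$. For terminality, the case analysis of convex combinations in
\cite{RW} is replaced by the observation that a point of a sphere is an extreme
point of the ball. The ingredients are old, and only their use here is offered as
new. Rounding vertex potentials is a standard device in network optimization,
familiar from the linear programming proof of the max-flow min-cut theorem (see for
instance \cite{BTV}). It is classical that the roots are the shortest nonzero
vectors of the lattice $A_n$ \cite[Chapter~4]{CS}.

The other main results of \cite{RW} follow quickly, and we prove them too. The
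definitions they involve are recalled in the relevant sections. We write $\F_Q$ for
the \emph{face fan} of $\Root(Q)$, which consists of the cones over its proper
faces, and $Y(\Sigma)$ for the toric variety of a fan $\Sigma$.

\begin{mainthm}[\cite{RW}]\label{thm:B}
If $Q$ is a strongly-connected plane quiver with one starred vertex, then
$\Root(Q)$ and the polar dual of the flow polytope $\Fl_{Q^\vee}$ are integrally
equivalent.
\end{mainthm}

\begin{mainthm}[\cite{RW}]\label{thm:C}
If $P$ is a starred poset with rank function $R$, then $\Root(Q_P)^*$ is the
translated marked order polytope $\OO_R(P)-R$, which is therefore reflexive.
\end{mainthm}

These two theorems are changes of coordinates, and our proofs are condensed
versions of those in \cite{RW}. The reflexivity in Theorem~\ref{thm:C} is due to
Fang, Fourier and Pegel \cite{FFP}.

\begin{mainthm}[\cite{RW}]\label{thm:D}
If $P$ is a ranked poset and $Q=Q_{\hat P}$, then $\F_Q$ refines the inner normal
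fan $\NF(\OO(P))$ of the order polytope and has the same rays. The two fans are
equal when $P$ is graded.
\end{mainthm}

\begin{mainthm}[\cite{RW}]\label{thm:E}
For every strongly-connected starred quiver $Q$, some refinement $\widehat\F_Q$ of
$\F_Q$ gives a small crepant toric desingularisation
$Y(\widehat\F_Q)\to Y(\F_Q)$.
\end{mainthm}

For Theorem~\ref{thm:D}, the truncation $f\mapsto\min(f,1)$ takes the place of the
study of facet components in \cite{RW}. For Theorem~\ref{thm:E} we follow the plan
of \cite{RW}, with rounding in place of total unimodularity.

\begin{mainthm}\label{thm:F}
Let $P$ be a ranked poset and $Q=Q_{\hat P}$.
\begin{enumerate}
\item \textup{(\cite{RW})} The group $\Pic(Y(\F_Q))$ is free, with a basis indexed
by the maximal elements of the canonical extension $\bar P$.
\item The Picard rank of $Y(\widehat\F_Q)$ is the number of maximal elements of $P$
plus the first Betti number of the Hasse diagram of $P\cup\{\hat 0\}$.
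\end{enumerate}
\end{mainthm}

Part (2) corrects the second assertion of \cite[Theorem~F]{RW}, which omits the
Betti number; see Example~\ref{ex:counter}. It agrees with Friedl's formula for the
class group of a Hibi variety \cite{Fri}.

The paper has four further sections. Section~\ref{sec:root} contains the whole
proof of Theorem~\ref{thm:A} and the description of the facets. In
Section~\ref{sec:planar} we prove Theorem~\ref{thm:B}, in Section~\ref{sec:poset}
Theorems~\ref{thm:C} and~\ref{thm:D}, and finally in Section~\ref{sec:toric}
Theorems~\ref{thm:E} and~\ref{thm:F}.

\section{Root polytopes}\label{sec:root}

In this section we prove Theorem~\ref{thm:A}. The only background we use is polar
duality: if the origin is interior to a polytope $\mathbf P$, then $\mathbf P^*$ is
a polytope whose vertices are the vectors $L$ such that $L\cdot x=-1$ is the
equation of a facet of $\mathbf P$.

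\subsection{Preliminaries}

Let $H\subset\R^{n+1}$ be the hyperplane $x_0+x_1+\dots+x_n=0$. Forgetting $x_0$
identifies $H$ with $\R^n$ and $H\cap\Z^{n+1}$ with $\Z^n$. It carries the root
polytope of an unstarred quiver on $v_0,\dots,v_n$ to the root polytope of the same
quiver with $v_0$ starred. Also, merging starred vertices changes none of the
$u_a$. So in this section we may assume that $Q$ has vertices $v_1,\dots,v_n$ and a
single starred vertex $\star$.

We measure lengths in $\R^n$ by the Euclidean norm of $H$, that is,
$\|x\|^2=\sum_i x_i^2+(\sum_i x_i)^2$. Viewed in $H$, each $u_a$ has exactly two
nonzero coordinates, $1$ and $-1$, and every nonzero vector has at least two. Hence
\begin{equation}\label{eq:norm}
\|u_a\|=\sqrt2\leq\|p\|\qquad\text{for all $a\in\Arr(Q)$ and
$p\in\Z^n\setminus\{0\}$.}
\end{equation}

We regard $L\in\R^n$ as a function on the vertices of $Q$ with $L(\star)=0$, so
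that the ordinary dot product is $L\cdot u_a=L(h(a))-L(t(a))$.

\begin{lemma}\label{lem:round}
Let $L\in\R^n$. If the vectors $u_a$ with $L\cdot u_a\in\Z$ span $\R^n$, then
$L\in\Z^n$.
\end{lemma}

\begin{proof}
Let $\floor L$ be obtained by rounding down every value of $L$; its value at
$\star$ is still $0$. If two numbers differ by an integer, then rounding both down
preserves their difference. So $\floor{L}\cdot u_a=L\cdot u_a$ on a spanning set of
vectors $u_a$, and $L=\floor{L}$.
\end{proof}

\subsection{Reflexivity and terminality}

\begin{theorem}\label{thm:main}
If $Q$ is strongly-connected, then $\Root(Q)$ has the origin in its interior, and
it is reflexive and terminal. In particular every $u_a$ is a vertex.
\end{theorem}

\begin{proof}
The $u_a$ along an oriented path from $\star$ to $v_i$ sum to $e_i$, and those
along an oriented path from $v_i$ to $\star$ sum to $-e_i$. Taking averages, we see
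that $\Root(Q)$ contains a positive multiple of each of $\pm e_1,\dots,\pm e_n$. So
the origin is an interior point.

Let $L\cdot x=-1$ be the equation of a facet. The vertices $u_a$ of this facet span
$\R^n$, since their affine span is a hyperplane missing the origin. By
Lemma~\ref{lem:round} we have $L\in\Z^n$. So $\Root(Q)$ is reflexive.

By \eqref{eq:norm}, $\Root(Q)$ lies in the ball $\|x\|\leq\sqrt2$, and any nonzero
lattice point of $\Root(Q)$ lies on the boundary sphere. Such a point is an extreme
point of the ball, hence a vertex of $\Root(Q)$. So $\Root(Q)$ is terminal.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Facets of root polytopes}

It remains to put the facets into the language of \cite{RW}. Let $Q$ be
strongly-connected, and for $L\in\R^n$ write $M_L(a)=L\cdot u_a$.

\begin{definition}[\cite{RW}]
A function $M:\Arr(Q)\to\R$ is a \emph{$0$-sum arrow labeling} if it sums to zero
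along every oriented walk from $\star$ to $\star$. It is a \emph{face
arrow-labeling} if in addition its minimum value is $-1$. A \emph{facet
arrow-labeling} is a face arrow-labeling for which $F(M)=\{a\mid M(a)=-1\}$ is
maximal under inclusion.
\end{definition}

\begin{corollary}\label{cor:facets}
Every facet arrow-labeling equals $M_L$ for a unique $L$, and both $L$ and $M_L$
are integral. Sending $M_L$ to $\conv\{u_a\mid a\in F(M_L)\}$ is a bijection from
the facet arrow-labelings to the facets of $\Root(Q)$. The corresponding facet
inequalities, which cut out $\Root(Q)$, are $L\cdot x\geq-1$.
\end{corollary}

\begin{proof}
Each $M_L$ is a $0$-sum labeling, by telescoping. Conversely, given a $0$-sum
labeling $M$, let $L(v)$ be its sum along an oriented walk from $\star$ to $v$.
This does not depend on the walk, because it is minus the sum along a fixed
oriented walk from $v$ to $\star$. Then $L$ is the unique vector with $M=M_L$.

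Thus the face arrow-labelings correspond to the linear functionals with minimum
$-1$ on $\Root(Q)$, and $F(M_L)$ lists the vertices of the face on which $L$ is
minimal. Since the origin is interior, every nonempty proper face arises in this
way. The maximal ones are the facets. For a facet, $L$ is unique and is a vertex of
$\Root(Q)^*$, so it is integral by Theorem~\ref{thm:main}.
\end{proof}

\section{The planar setting: flow polytopes}\label{sec:planar}

In this section $Q$ is a strongly-connected quiver on $\star,v_1,\dots,v_n$ that is
embedded in the plane. We show that the map $L\mapsto M_L$ turns $\Root(Q)^*$ into
a flow polytope.

\begin{definition}
The \emph{dual quiver} $Q^\vee$ has a vertex in each region of $Q$, and for each
$a\in\Arr(Q)$ an arrow crossing $a$ from right to left. Let
$W\subset\R^{\Arr(Q)}$ be the space of those weightings $(r_a)$ of the dual arrows
for which inflow equals outflow at every vertex of $Q^\vee$, with lattice
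$W\cap\Z^{\Arr(Q)}$. The \emph{flow polytope} is
\[
\Fl_{Q^\vee}=\{r\in W\mid r_a\geq-1\text{ for all }a\}.
\]
\end{definition}

The opposite crossing convention gives the same polytope. Two polytopes are
\emph{integrally equivalent} if an affine isomorphism of their affine spans matches
both the polytopes and the lattices.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The equation of $W$ at a region says that the signed sum of the $r_a$ around its
boundary is zero. This holds for $r=M_L$ by telescoping, so $L\mapsto M_L$ is an
injective linear map $\R^n\to W$. If there are $k$ regions, the equations of $W$
have rank $k-1$ because $Q^\vee$ is connected. Euler's formula then gives
$\dim W=|\Arr(Q)|-k+1=n$, so our map is an isomorphism. It matches the two lattices
by Lemma~\ref{lem:round}, and it carries
$\Root(Q)^*=\{L\mid M_L(a)\geq-1\text{ for all }a\}$ onto $\Fl_{Q^\vee}$. Its
transpose is the required equivalence.
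\end{proof}

\section{The ranked poset setting: marked and ordinary order polytopes}
\label{sec:poset}

In this section we identify $\Root(Q)^*$ with a polytope of order-preserving
functions, and then truncate these functions to reach the order polytope. All
posets are finite and nonempty.

\subsection{Marked order polytopes}

\begin{definition}
A \emph{starred poset} is a poset $P=P_\bullet\sqcup P_\star$, with
$P_\bullet\neq\emptyset$, in which all minimal and maximal elements belong to
$P_\star$ and no cover relation has both ends in $P_\star$. Its starred quiver
$Q_P$ has an arrow $x\to y$ for each cover relation $x\lessdot y$, and its starred
vertices are the elements of $P_\star$. A \emph{rank function} is a map $R:P\to\Z$
with $R(y)=R(x)+1$ whenever $x\lessdot y$. The \emph{marked order polytope}
$\OO_R(P)$ \cite{ABS} consists of the order-preserving functions $f:P\to\R$ that
agree with $R$ on $P_\star$. We view these functions, and $R$ itself, as points of
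$\R^{P_\bullet}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Every element lies on a maximal chain, whose ends are starred, so $Q_P$ is
strongly-connected. Extend $L\in\R^{P_\bullet}$ by zero and put $f=L+R$. Then
\begin{equation}\label{eq:shift}
f(h(a))-f(t(a))=L\cdot u_a+1\qquad\text{for every arrow }a.
\end{equation}
So $f\in\OO_R(P)$ exactly when $L\in\Root(Q_P)^*$. The polar dual of a reflexive
polytope is reflexive, and Theorem~\ref{thm:A} gives the last assertion.
\end{proof}

\subsection{Order polytopes}\label{sec:order}

Now let $P$ be any poset with $n$ elements. Adjoining a starred least element
$\hat0$ and a starred greatest element $\hat1$ gives the starred poset $\hat P$.
The \emph{order polytope} $\OO(P)\subset\R^P$ consists of the order-preserving
functions $g:\hat P\to\R$ with $g(\hat0)=0$ and $g(\hat1)=1$. Its facet
inequalities are $g(x)\leq g(y)$, one for each cover relation $x\lessdot y$ of
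$\hat P$ \cite[Section~1]{Sta}. Thus its inner facet normals are the vectors $u_a$
of the quiver $Q=Q_{\hat P}$.

The poset $P$ is \emph{ranked} if $P\cup\{\hat0\}$ has a rank function $R$, which we
normalize by $R(\hat0)=0$. It is \emph{graded} if moreover all its maximal elements
have the same rank. Suppose that $P$ is ranked. Let $P_{\max}$ be the starred poset
obtained from $P\cup\{\hat0\}$ by placing a separate starred element $\hat1_m$
above each maximal element $m$, and set $R(\hat1_m)=R(m)+1$. The quivers of
$P_{\max}$ and $\hat P$ give the same vectors $u_a$, and we identify their arrows.

Call an arrow \emph{$f$-tight} if the function $f$ takes the same value at its two
ends. By \eqref{eq:shift} and polar duality, the maximal cones of $\F_Q$ are
\begin{equation}\label{eq:cones}
\sigma_f=\cone\{u_a\mid a\text{ is $f$-tight}\},\qquad
f\text{ a vertex of }\OO_R(P_{\max}).
\end{equation}

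\begin{proof}[Proof of Theorem~\ref{thm:D}]
The rays of both fans are those spanned by the $u_a$. Let $f$ be a vertex of
$\OO_R(P_{\max})$; it is integral by Theorem~\ref{thm:C}. The function
$g=\min(f,1)$ is order-preserving and $\{0,1\}$-valued, with $g(\hat0)=0$ and
$g(\hat1_m)=1$ for all $m$. So $g$ is a vertex of $\OO(P)\subset[0,1]^P$. Every
$f$-tight arrow is $g$-tight, and hence $\sigma_f$ lies in the normal cone of
$\OO(P)$ at $g$. As both fans are complete, $\F_Q$ refines $\NF(\OO(P))$.

If $P$ is graded, then all $R(\hat1_m)$ equal one number $r>0$, and
$\OO_R(P_{\max})=r\,\OO(P)$. By \eqref{eq:cones} the normal fan of this polytope is
$\F_Q$.
\end{proof}

\section{Applications in toric geometry}\label{sec:toric}

In this last section we desingularise $Y(\F_Q)$ by a second use of
Lemma~\ref{lem:round}, and then compute Picard groups from \eqref{eq:cones}.

\subsection{A small resolution}

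We use the standard fact that every fan has a simplicial refinement with the same
rays \cite[Section~11.1]{CLS}. For $\F_Q$ one may take the cones over any
triangulation of the boundary of $\Root(Q)$ without new vertices.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\widehat\F_Q$ be such a refinement. Each of its maximal cones is generated by
a basis $u_{a_1},\dots,u_{a_n}$ of $\R^n$. By Lemma~\ref{lem:round} the dual basis
is integral, so $u_{a_1},\dots,u_{a_n}$ is a basis of $\Z^n$. Hence
$Y(\widehat\F_Q)$ is smooth. Since no ray was added, the proper birational morphism
$Y(\widehat\F_Q)\to Y(\F_Q)$ contracts no divisor, that is, it is small. The
canonical divisor of $Y(\F_Q)$ is Cartier because $\Root(Q)$ is reflexive. As there
are no exceptional divisors, it pulls back to the canonical divisor of
$Y(\widehat\F_Q)$.
\end{proof}

\begin{remark}
The proof of smoothness and smallness applies to any complete fan whose rays are
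spanned by vectors $u_a$. In particular the Hibi variety $Y(\NF(\OO(P)))$ has a
small toric resolution for every poset $P$. The graded case is in
\cite[Section~2.4]{Miu}, and the ranked case is in \cite{RW}.
\end{remark}

\subsection{Picard groups and the canonical extension}

Let $P$ be ranked, and keep the notation of Section~\ref{sec:order}.

\begin{definition}[\cite{RW}]
For a vertex $f$ of $\OO_R(P_{\max})$, the \emph{facet components} of $f$ are the
connected components of the graph on $P_{\max}$ formed by the $f$-tight arrows. (By
\eqref{eq:shift}, these are the arrows labeled $-1$ in the corresponding facet
arrow-labeling.) The \emph{canonical extension} $\bar P$ is the quotient of
$P_{\max}$ obtained by identifying $\hat1_m$ and $\hat1_{m'}$ whenever they share a
facet component for some $f$.
\end{definition}

Each arrow $a$ gives a ray of $\F_Q$, and hence a torus-invariant prime divisor
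$D_a$. We use the following facts from \cite[Section~4.2]{CLS}. A divisor
$\sum c_aD_a$ is principal if and only if there is $y\in\Z^n$ with $c_a=y\cdot u_a$
for all $a$. It is Cartier if and only if, for each maximal cone $\sigma$, there is
$y\in\Z^n$ with $c_a=y\cdot u_a$ for all $u_a\in\sigma$. The Picard group is the
group of such Cartier divisors modulo the principal ones. The normalization that
opens the next proof is analogous to the one Friedl \cite[Section~4]{Fri} uses for
Hibi varieties, and the cone involved also appears in the proof in \cite{RW}.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
(1) Write $D_m$ for the divisor of the arrow $m\to\hat1_m$, and call the arrows not
of this form \emph{lower} arrows. The point of $\OO_R(P_{\max})$ that vanishes on
$P$ has exactly the lower arrows as its tight arrows. Their vectors span $\R^n$, so
this point is a vertex, and they generate a maximal cone. Hence every Cartier
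divisor $\sum c_aD_a$ can be brought to the form $\sum_m c_mD_m$ by subtracting a
unique principal divisor. So $\Pic(Y(\F_Q))$ is the group of Cartier divisors of
this form.

For $\sum_m c_mD_m$, the Cartier condition on $\sigma_f$ asks for an integer
function $y$ on $P\cup\{\hat0\}$ that vanishes at $\hat0$, is constant along
$f$-tight lower arrows, and has $y(m)=-c_m$ whenever $m\to\hat1_m$ is $f$-tight.
Equivalently, the assignment
\[
\hat0\mapsto0,\qquad\hat1_m\mapsto-c_m
\]
must extend to an integer function on $P_{\max}$ that is constant on the facet
components of $f$. No component contains both $\hat0$ and some $\hat1_m$, because
$f$ is constant on components and $f(\hat0)=0<f(\hat1_m)$. So the condition is just
that $c_m=c_{m'}$ whenever $\hat1_m$ and $\hat1_{m'}$ share a component. Letting
$f$ vary, we find that $\Pic(Y(\F_Q))$ is the group of integer functions on the
maximal elements of $\bar P$.

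(2) On the smooth variety $Y(\widehat\F_Q)$ every divisor is Cartier, so the Picard
rank is $|\Arr(Q)|-n$. There is one arrow $m\to\hat1_m$ for each maximal element of
$P$. The lower arrows are the edges of the Hasse diagram of $P\cup\{\hat0\}$. This
is a connected graph on $n+1$ vertices, so its number of edges is $n$ plus its
first Betti number.
\end{proof}

\begin{example}\label{ex:counter}
Let $P=\{v_1,v_2,v_3\}$ with cover relations $v_1\lessdot v_3$ and
$v_2\lessdot v_3$. The fan $\F_Q$ in $\R^3$ has five rays, spanned by
\[
e_1,\quad e_2,\quad e_3-e_1,\quad e_3-e_2,\quad -e_3 .
\]
So $Y(\widehat\F_Q)$ has Picard rank $5-3=2$, although $P$ has only one maximal
element. In general, the Picard rank of $Y(\widehat\F_Q)$ equals the number of
maximal elements of $P$ exactly when the Hasse diagram of $P\cup\{\hat0\}$ is a
tree.
\end{example}

\end{document}
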